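# A short proof of the minimal ridge lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkataramani proved that the Föppl–von Kármán energy of a minimal ridge is at least $\frac25\alpha^{7/3}\sigma^{5/3}L^{1/3}$, provided the displacement along the crest is small. We give a short, self-contained proof consisting of one chain of Cauchy–Schwarz inequalities and one completed square. It needs no smallness assumption and improves the constant from $\frac25$ to $\frac34$.

## 1. Known results and the new statement

Let $\sigma,L,\alpha>0$ and $S=(-L,L)\times(0,\infty)$. A sheet of thickness $\sigma$, with in-plane position $(u,v)$ and deflection $w$, has energy

$$
\begin{aligned}
\mathcal I(u,v,w)={}&\iint_S\Big[(u_x+w_x^2-1)^2+\tfrac12(v_x+u_y+2w_xw_y)^2+(v_y+w_y^2-1)^2\Big]\,dx\,dy\\
&+\sigma^2\iint_S\big(w_{xx}^2+2w_{xy}^2+w_{yy}^2\big)\,dx\,dy .
\end{aligned}
$$

One half of a *minimal ridge*, a strip clamped to a frame bent through the angle $2\alpha$, satisfies

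$$
u=x,\quad w=0\qquad\text{on }x=\pm L, \tag{1}
$$

$$
w_y=\alpha\qquad\text{on }y=0. \tag{2}
$$

The energy scaling of such a ridge was predicted by Lobkovsky, Gentges, Li, Morse and Witten [4] and by Lobkovsky [5]. The first rigorous lower bound is the following.

**Theorem A (Venkataramani [1, Theorem 3.1]).** *There is $b>0$ with the following property. Let $u,v\in H^1$ and $w\in H^2\cap W^{1,4}$ satisfy (1) and (2), with $v$ clamped on $x=\pm L$ and $(u-x,v-y,w)\to0$ as $y\to\infty$. If*

$$
|v(x,0)|,\ |w(x,0)|\le b\,\sigma^{1/3}L^{2/3}\alpha^{2/3}\qquad(|x|\le L), \tag{3}
$$

*then $\mathcal I(u,v,w)\ge\frac25\alpha^{7/3}\sigma^{5/3}L^{1/3}$.*

The value $b=0.13$ is given in [1]. Condition (2) is imposed in Section 2 of that paper and used in its proof, although it is not repeated in the displayed theorem.

Venkataramani [2, Theorem 4.2] later removed the size condition (3) and allowed frames with rounded corners, with unspecified constants. That paper also gives a matching upper bound. Conti and Maggi [3] proved a lower bound with the same scaling in the thickness for the geometrically nonlinear model.

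We use only two terms of the energy. Put

$$
\gamma=u_x-1+w_x^2,\qquad E(u,w)=\iint_S\big(\gamma^2+\sigma^2w_{yy}^2\big)\,dx\,dy,
$$

so that $\mathcal I(u,v,w)\ge E(u,w)$ for every $v$.

**Theorem 1.** *Suppose that $u,w\in H^1$ and $w_{yy}\in L^2$ on every rectangle $(-L,L)\times(0,R)$, and that (1) holds. Then*

$$
E(u,w)\ \ge\ \frac38\,\sigma^{5/3}L^{-2/3}\int_{-L}^{L}|w_y(x,0)|^{7/3}\,dx. \tag{4}
$$

*In particular, if (2) holds, then for every $v$,*

$$
\mathcal I(u,v,w)\ \ge\ \frac34\,\alpha^{7/3}\sigma^{5/3}L^{1/3}.
$$

This contains Theorem A for every value of $b$. The main novelty is the proof. The larger constant and the explicit bound (4) for an arbitrary slope come at no extra cost.

We use the standard restriction of Sobolev functions to lines. For almost every $y$, the functions $u(\cdot,y)$ and $w(\cdot,y)$ lie in $H^1(-L,L)$ and take the values (1). For almost every $x$, the function $w(x,\cdot)$ lies in $H^2(0,R)$ for all $R$, so it is $C^1$ with a locally absolutely continuous derivative. This defines $w_y(x,0)$, in agreement with the usual trace when $w\in H^2$.

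## 2. Proof of Theorem 1

**Step 1: stretching controls the deflection.** Fix $y$ as above, and let $\langle\cdot\rangle$ denote the average over $x\in(-L,L)$. Integrating $w_x$ from both ends and using (1) gives $2|w|\le\int_{-L}^L|w_x|\,dx=2L\langle|w_x|\rangle$. Also $\langle u_x-1\rangle=0$ by (1). By Cauchy–Schwarz,

$$
(w/L)^4\le\langle|w_x|\rangle^4\le\langle w_x^2\rangle^2=\langle\gamma\rangle^2\le\langle\gamma^2\rangle .
$$

Integrating over $S$, we obtain

$$
E(u,w)\ \ge\ \int_{-L}^{L}\int_0^\infty\Big[(w/L)^4+\sigma^2w_{yy}^2\Big]\,dy\,dx. \tag{5}
$$

**Step 2: an inequality in one variable.** *If $g\in C^1[0,\infty)$ has a locally absolutely continuous derivative and $g'(0)=1$, then*

$$
\int_0^\infty\big(g^4+(g'')^2\big)\ \ge\ \frac38. \tag{6}
$$

Assume the integral is finite, and let $0<\varepsilon<1$. Then $g'$ takes the value $\varepsilon$, since otherwise $g'>\varepsilon$ everywhere and $g\to\infty$. Let $t$ be the first point where $g'=\varepsilon$, and let $s$ be the last point of $[0,t]$ where $g'=1$.

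On $[s,t]$ we have $\varepsilon\le g'\le1$. Adding the inequalities $g^4\ge g^4g'$ and $\big(g''+\frac12\sqrt{g'}\big)^2\ge0$ gives

$$
g^4+(g'')^2\ \ge\ -\sqrt{g'}\,g''-\big(\tfrac14-g^4\big)g' .
$$

Both terms on the right are exact derivatives. Moreover $g(s)<g(t)$, and $\frac14-z^4$ is positive exactly when $|z|<1/\sqrt2$. Therefore

$$
\begin{aligned}
\int_s^t\big(g^4+(g'')^2\big)
&\ge\int_\varepsilon^1\sqrt p\,dp-\int_{g(s)}^{g(t)}\big(\tfrac14-z^4\big)\,dz\\
&\ge\int_\varepsilon^1\sqrt p\,dp-\int_{-1/\sqrt2}^{1/\sqrt2}\big(\tfrac14-z^4\big)\,dz .
\end{aligned}
$$

As $\varepsilon\to0$, the last expression tends to $\frac23-\frac{\sqrt2}{5}=0.3838\ldots>\frac38$. This proves (6).

**Step 3: scaling.** Fix $x$ as above with $\theta=w_y(x,0)\ne0$, and define $g$ by

$$
w(x,y)=\theta h\,g(y/h),\qquad h=(\sigma L^2/|\theta|)^{1/3}.
$$

Then $g'(0)=1$, and the inner integral in (5) equals

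$$
\frac{\theta^4h^5}{L^4}\int_0^\infty g^4+\frac{\sigma^2\theta^2}{h}\int_0^\infty (g'')^2
=\sigma^{5/3}L^{-2/3}|\theta|^{7/3}\int_0^\infty\big(g^4+(g'')^2\big).
$$

By (6), the inner integral is thus at least $\frac38\sigma^{5/3}L^{-2/3}|\theta|^{7/3}$. This bound is trivial when $\theta=0$. Integrating in $x$ gives (4). Under (2), the integral in (4) equals $2L\alpha^{7/3}$, which gives the last assertion. ∎

The proof of Theorem 1, and hence of Theorem A, is now complete. Nothing below is needed for it.

## 3. Comparison with earlier proofs

The proofs in [1] and [2] treat the total stretching energy $E_s$ and the total bending energy $E_b$ as separate unknowns. They expand $w$ by Taylor's formula at the crest, bound the remainder by $E_b$, and apply Poincaré's inequality. This bounds $E_s$ below by a negative power of $E_b$, after which the sum is minimized. In [1], the crest height enters through an auxiliary integral $K(\mu)$. Controlling it requires the size condition (3), a continuity argument and a case distinction.

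Here (5) decouples the lines $x=\text{const}$. On each line, the *sum* of the two energy densities is bounded below by an exact derivative along an interval where the slope falls. There is no Taylor remainder, no estimate relating $E_s$ to $E_b$, and no final minimization. The crest height never has to be estimated, because the bound on $\int(\frac14-z^4)\,dz$ holds over every interval.

The choice of the two energy terms and the observation $\langle w_x^2\rangle^2\le\langle\gamma^2\rangle$ come from [1]. Completing a square to produce an exact derivative is the classical device associated with Modica and Mortola [6] and with Bogomolny. With an unspecified constant, (6) is a form of the Gagliardo–Nirenberg inequality $\|g'\|_\infty\le C\|g\|_4^{2/7}\|g''\|_2^{5/7}$ (see [7]). We do not invoke that inequality: Step 2 proves what is needed, including the numerical constant.

## 4. Two complements

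### The sharp corner

As noted in [2], a frame with a perfectly sharp corner forces the full energy $\mathcal I$ to be infinite. Indeed, under (1) and (2) the boundary values of $w_y$ jump from $\alpha$ to $0$ at $(\pm L,0)$, which is impossible for $w_y\in H^1$. The substance of Theorem A is therefore the bound on $E$, which is what the argument in [1] establishes.

Our proof makes no use of this incompatibility. Inequality (4) applies to every configuration of finite full energy that satisfies (1). Moreover, the class in Theorem 1 contains configurations that satisfy both (1) and (2) and have finite $E$.

To see this, take a self-similar ridge profile of the usual kind (compare [2, 3, 5]). Fix a smooth, compactly supported function $\phi$ on $[0,\infty)$ with $\phi(0)=0$ and $\phi'(0)=1$, and set

$$
u=x,\qquad w=\alpha\,r(x)\,\phi\big(y/r(x)\big),\qquad r(x)=(\sigma L^2/\alpha)^{1/3}(1-x^2/L^2)^{2/3}.
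$$

Then (1) and (2) hold. With constants depending only on $\phi$,

$$
E=C_1\alpha^4\int_{-L}^L (r')^4\,r\,dx+C_2\,\sigma^2\alpha^2\int_{-L}^L\frac{dx}{r}=C\,\alpha^{7/3}\sigma^{5/3}L^{1/3}.
$$

Both integrals converge, since their integrands are $O\big((L-|x|)^{-2/3}\big)$ at the endpoints. So under (2), the lower bound for $E$ is optimal up to its constant.

### Rounded frames

The rounded-frame estimate of [2] also follows in a few lines for the infinite strip, with explicit constants.

**Corollary 2.** *Let $u,w$ have the regularity required in Theorem 1, but assume (1) only for $y>k$, where $k>0$. Then*

$$
E(u,w)\ge\int_{-L}^L m\big(\tfrac12|w_y(x,0)|\big)\,dx,
\qquad
m(p)=\min\Big\{\tfrac38\sigma^{5/3}L^{-2/3}p^{7/3},\ \frac{\sigma^2p^2}{k}\Big\}.
$$

*Proof.* Apply Theorem 1 on $y>k$, and Cauchy–Schwarz to $w_{yy}$ on $0<y<k$. This gives

$$
E\ge\int_{-L}^L\Big[\tfrac38\sigma^{5/3}L^{-2/3}|w_y(x,k)|^{7/3}+\frac{\sigma^2}{k}\,|w_y(x,k)-w_y(x,0)|^2\Big]dx .
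$$

For almost every $x$, one of $|w_y(x,k)|$ and $|w_y(x,k)-w_y(x,0)|$ is at least $\frac12|w_y(x,0)|$. ∎

Now suppose, as in [2], that two such half-strips are joined along $y=0$ with slopes differing by $2\alpha$. No symmetry is assumed. At almost every $x$, one of the two slopes has modulus at least $\alpha$. The total energy is therefore at least

$$
2L\,m(\alpha/2)\ \ge\ \min\Big\{\frac17\,\alpha^{7/3}\sigma^{5/3}L^{1/3},\ \frac{\alpha^2\sigma^2L}{2k}\Big\}.
$$
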